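# The High-Temperature Tail of the Distribution of Pseudo-Critical Temperatures in the Sherrington-Kirkpatrick Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-temperature tail of the sample-dependent pseudo-critical temperature $T_c^J$ of the Sherrington-Kirkpatrick model, for binary and for Gaussian couplings. We prove that $\ln P(T_c^J\ge T)\sim-NI(T)$, with $I(T)=(T^2-T^{-2})/4-\ln T$, for all bounded $T$ such that $T-1\gg N^{-1/3}\ln N$. Near the transition the tail is $\exp(-\frac23x^3)$, where $x=N^{1/3}(T-1)$. For Gaussian couplings we also identify the samples that populate the tail.

## I. Introduction

A finite spin glass has no sharp transition. Each sample $J$ crosses over from paramagnetic to glassy behaviour near a temperature $T_c^J$ of its own. In disordered systems the distribution of this pseudo-critical temperature is closely tied to the loss of self-averaging at criticality [1].

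Billoire et al. [2] defined $T_c^J$ as the largest temperature at which a single-sample observable, such as the spin glass susceptibility, reaches a prescribed value. For the Sherrington-Kirkpatrick (SK) model with $N$ spins, their simulations gave a shift and a width of order $N^{-1/3}$, rather than the $N^{-2/3}$ proposed in [3]. The shape of the distribution was left open. A Tracy-Widom law had been advocated in [3,4], and the data of [2] mildly preferred a Gaussian.

The critical point has since become accessible to rigorous analysis. Du and Huang proved that the average susceptibility at $T=1$ is of order $N^{1/3}$ [5], and found the limiting overlap distribution there [6]. Pei transferred these results to bounded couplings [7], and Cheng et al. obtained the free energy fluctuations in the critical window [8]. These works describe typical samples. Rare samples have been studied mostly through the free energy and the energy [9–12]. Bounds on exponential moments of the squared overlap [13] show that the susceptibility exceeds a level $K$ with a probability exponentially small in $K$, but not in $N$. We are not aware of an earlier determination of the decay rate of $P(T_c^J\ge T)$.

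Here we compute this rate exactly for the susceptibility definition of [2], from a logarithm outside the critical window up to deviations of order one. It is the same for binary and Gaussian couplings, and for a wide range of thresholds. Close to $T=1$ it depends only on $N(T-1)^3$. This proves the exponent $1/3$ in the tail and supplies the scaling function, which has neither the Gaussian nor the Tracy-Widom form fitted in [2].

Our upper bound is a first moment estimate for replicas with a constrained overlap matrix, a kind of object also used by Subag [14]. The new step is to let the sample decide how many replicas are used. Our lower bound tilts the couplings by a random rank-one matrix, as Guionnet and Husson did for the largest eigenvalue [15]. We estimate the cost of the tilt with a fractional-moment version of an argument of El Alaoui and Krzakala [16], itself based on Guerra's interpolation [17].

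Section II contains the statements and some preliminary estimates. Sections III and IV prove the upper and the lower bound. Section V relates the tail to the stability of the paramagnetic Thouless-Anderson-Palmer (TAP) solution, and Section VI gives our conclusions.

## II. The Sherrington-Kirkpatrick model

### A. The tail of the pseudo-critical temperature

For $\sigma\in\{-1,1\}^N$ let
$$H(\sigma)=-\frac1{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad Z=2^{-N}\sum_\sigma e^{-\beta H(\sigma)},\qquad Z_0=e^{N\beta^2/4}.$$
The couplings are independent copies of a symmetric variable $J$ such that
$$EF(J^2)\le EF(g^2)\quad\text{for every convex }F:[0,\infty)\to\mathbb R,\tag{1}$$
where $g$ is a standard Gaussian. This forces $EJ^2=1$ and $Ee^{uJ}\le e^{u^2/2}$. It holds for Gaussian couplings and, by Jensen's inequality, for $J=\pm1$.

We write $\langle\cdot\rangle$ for the Gibbs average over independent replicas and $q_{ab}=\sigma^a\cdot\sigma^b/N$ for their overlaps. The susceptibility and the pseudo-critical temperature with threshold $K>1$ are
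$$\chi^J(T)=N\langle q_{12}^2\rangle\ge1,\qquad T_c^J=\sup\{T:\chi^J(T)\ge K\},$$
with $\sup\emptyset=0$. Thus $T_c^J$ is the largest solution of $\chi^J(T)=K$, when there is one. The choice made in [2] is $K=E\chi^J(1)$. It is of order $N^{1/3}$ for Gaussian couplings by [5], and then for binary ones by [7, Theorem 1.1]. Set
$$I(T)=\frac{T^2}4-\frac1{4T^2}-\ln T .$$

**Theorem 1.** *Fix $t_0>0$ and the law of $J$. There are $c_0,C_0>0$ with the following property. Let $N\ge2$ and $T=1+t$ with $0<t\le t_0$, and assume that*
$$\varepsilon_1\equiv\frac{\ln N}{tK}\le c_0,\qquad \varepsilon_2\equiv\frac K{Nt^2}\le c_0 .$$
*Then*
$$e^{-NI(T)(1+C_0\varepsilon_2^{1/4})}\le P\big(\chi^J(T)\ge K\big)\le P\big(T_c^J\ge T\big)\le e^{-NI(T)(1-C_0\varepsilon_1^{1/2})}.$$

The hypotheses place $K$ between two natural scales: the paramagnetic value $1/t$, enlarged by a logarithm, and the value $Nt^2$ of a sample whose overlap is of order $t$. Since $I(1+t)\sim\frac23t^3$ as $t\to0$, we obtain the following.

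**Corollary.** *(a) If $T>1$ is fixed and $\ln N\ll K\ll N$, then $N^{-1}\ln P(T_c^J\ge T)\to-I(T)$.*

*(b) If $K\asymp N^{1/3}$ and $\ln N\ll x\ll N^{1/3}$, then*
$$P\big(N^{1/3}(T_c^J-1)\ge x\big)=\exp\Big[-\Big(\tfrac23+o(1)\Big)x^3\Big].$$

A Gaussian tail would have the power $x^2$. The Tracy-Widom law, oriented as in [2], would have $x^{3/2}$. Neither fit can therefore be extended to this range.

Let $\lambda_{\max}$ be the largest eigenvalue of the symmetric matrix $M=(J_{ij}/\sqrt N)$, with zero diagonal.

**Theorem 2.** *Let the couplings be Gaussian, $T>1$ fixed and $\ln N\ll K\ll N$. Conditionally on $T_c^J\ge T$, we have $\lambda_{\max}\to T+1/T$ in probability.*

From now on $c$ and $C$ are positive constants that depend only on $t_0$ and on the law of $J$. Since $\varepsilon_1\varepsilon_2=\ln N/(Nt^3)$, a small $c_0$ makes both $N$ and $Nt^3/\ln N$ large.

### B. The rate function

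Put $s=T^2-1$ and
$$G_\beta(v)=\frac{v-\ln(1+v)}2-\frac{\beta^2v^2}4=\frac12\int_0^v w\Big(\frac1{1+w}-\beta^2\Big)dw .$$
For $\beta=1/T$ the integrand is $w(s-w)/[(1+w)(1+s)]$. Hence $G_{1/T}$ is non-negative on $[0,s]$, and its maximum is $G_{1/T}(s)=I(T)$. Bounding $1+w$ gives
$$\frac{s^3}{12(1+s)^2}\le I(T)\le\frac{s^3}{12(1+s)},\tag{2}$$
so that $ct^3\le I(T)\le Ct^3$. Multiplying the density $w(s-w)$ on $[0,s]$ by the decreasing factor $1/(1+w)$ can only raise its normalised distribution function. Therefore, for $0\le\xi\le1$,
$$G_{1/T}(\xi s)\ge(3\xi^2-2\xi^3)I(T)=\big[\xi+\xi(1-\xi)(2\xi-1)\big]I(T).\tag{3}$$

### C. Comparison with Gaussian couplings

Let $f$ be a $C^4$ function of at most exponential growth. Then
$$f''''\ge0\quad\Longrightarrow\quad Ef(J)\le Ef(g).\tag{4}$$
Comparisons of this type go back to Eaton [18]. To prove it, note that the even part $f_e$ has a convex and even second derivative, which is thus non-decreasing on $[0,\infty)$. The function $F(v)=f_e(\sqrt v)$ has $F'(v)=\frac12\int_0^1f_e''(a\sqrt v)\,da$. So $F$ is convex and (1) applies.

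**Lemma 1.** *Let $m(y)=\int e^{uy}\mu(du)$, where $\mu$ is a finite positive measure on $[-\omega,\omega]$. Then $(m^p)''''\ge0$ for $p\ge1$, and $(m^{-\nu})''''\ge-C\nu^2\omega^4m^{-\nu}$ for $\nu\ge1$.*

*Proof.* Let $\kappa_j=(\ln m)^{(j)}$. These are the cumulants of the probability measure $e^{uy}\mu(du)/m(y)$, whose average we denote by an overbar. For any real $p$,
$$\frac{(m^p)''''}{m^p}=p\kappa_4+p^2(4\kappa_1\kappa_3+3\kappa_2^2)+6p^3\kappa_1^2\kappa_2+p^4\kappa_1^4 .$$
The right hand side equals
$$p\Big[\overline{(u+(p-1)\kappa_1)^4}+3(p-1)\kappa_2^2-(p^4-p^3)\kappa_1^4\Big].$$
By Jensen's inequality the average is at least $p^4\kappa_1^4$, which proves the first claim. For $p=-\nu$ use $|\kappa_j|\le C\omega^j$ and $\nu^4\kappa_1^4-6\nu^3\kappa_1^2\kappa_2\ge-9\nu^2\kappa_2^2$. ∎

We shall twice use the following bound. If $q$ is the average of $N$ independent signs and has mean $\bar q$, then for $0\le\beta<1$
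$$Ee^{\beta^2Nq^2/2}\le(1-\beta^2)^{-1/2}\exp\frac{\beta^2N\bar q^2}{2(1-\beta^2)}.\tag{5}$$
Indeed, write $e^{\beta^2Nq^2/2}=E_ge^{\beta g\sqrt Nq}$, apply Hoeffding's bound $Ee^{a\sqrt Nq}\le e^{a\sqrt N\bar q+a^2/2}$, and integrate over $g$.

**Lemma 2.** *For $0\le\beta<1$ and $1\le\nu\le\sqrt N$, we have $E(Z/Z_0)^{-\nu}\le[C/(1-\beta^2)]^{\nu^2}$.*

*Proof.* Consider Gaussian couplings first. Chen [19, Theorem 1] proved that $p\mapsto p^{-1}\ln Ee^{pF}$ is convex on $\mathbb R$ whenever $F$ is a convex function of a standard Gaussian vector with all positive exponential moments finite. Call this map $\Phi$ for $F=\ln Z$.

We have $\Phi(1)=\beta^2(N-1)/4$. Also $EZ^2/(EZ)^2$ is the average of $e^{\beta^2(Nq_{12}^2-1)/2}$ over uniform spins, so (5) gives $\Phi(2)-\Phi(1)\le-\frac14\ln(1-\beta^2)$. The claim follows from the convexity inequality
$$\Phi(-\nu)\ge\Phi(1)-(\nu+1)[\Phi(2)-\Phi(1)].$$

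For general couplings, regard $f=Z^{-\nu}$ as a function of one coupling $y$. Lemma 1 applies with $\omega=N^{-1/2}$. Since $\nu\omega\le1$, we have $f(0)e^{-|y|}\le f(y)\le2f(0)\cosh y$. Hence $f(y)+C\nu^2N^{-2}f(0)\cosh y$ has a non-negative fourth derivative, and (4) gives
$$Ef(J)\le(1+C\nu^2N^{-2})\,Ef(g).$$
Replacing all the couplings, one at a time, costs a factor at most $e^{C\nu^2}$. ∎

## III. The upper bound

### A. Replicas with a prescribed overlap matrix

For $k\ge2$ replicas with overlap matrix $Q$, let
$$\rho^2=\frac1{k(k-1)}\sum_{a\ne b}Q_{ab}^2,\qquad Z_k[Q]=Z^k\big\langle\mathbf 1\{(q_{ab})=Q\}\big\rangle .$$
There are at most $(N+1)^{k^2/2}$ possible matrices $Q$.

**Lemma 3.** *With $v=(k-1)\rho$,*
$$EZ_k[Q]\le Z_0^k\exp\Big[-N\frac k{k-1}G_\beta(v)\Big].\tag{6}$$
*For $k=2$ we also have $EZ_2[Q]\le Z_0^2e^{-N(1-\beta^2)\rho^2/2}$.*

*Proof.* For configurations with overlap matrix $Q$,
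$$Ee^{-\beta\sum_aH(\sigma^a)}\le\exp\Big[\frac{N\beta^2}4\sum_{a,b}Q_{ab}^2\Big]=Z_0^k\exp\Big[N\frac k{k-1}\frac{\beta^2v^2}4\Big].$$
It remains to bound the probability $p(Q)$ that uniform spins have overlap matrix $Q$. For $k=2$, Hoeffding's inequality gives $p(Q)\le e^{-N\rho^2/2}$, which proves the last claim.

In general, let $A=(Q-\mathrm{Id})/(1+v)$ and let $\tau$ be uniform in $\{-1,1\}^k$. The $N$ vectors $(\sigma_i^a)_{a\le k}$ are independent copies of $\tau$, so Chernoff's bound gives
$$p(Q)\le\exp\Big[-N\frac k{k-1}\frac{v^2}{2(1+v)}\Big]D^N,\qquad D=Ee^{\tau\cdot A\tau/2}.$$

Let $\bar A$ have entries $|A_{ab}|$, and put $\alpha=v/(1+v)<1$. The eigenvalues $\alpha_j$ of $\bar A$ satisfy $\sum_j\alpha_j=0$ and $\sum_j\alpha_j^2=\frac k{k-1}\alpha^2$. By the Cauchy-Schwarz inequality, $|\alpha_j|\le\alpha$.

Every mixed moment of $\tau$ is non-negative and at most the corresponding moment of a standard Gaussian vector. Expanding the exponential, we find $D\le\det(\mathrm{Id}-\bar A)^{-1/2}$. Consequently
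$$\ln D\le\sum_{\ell\ge2}\frac{\mathrm{Tr}\,\bar A^\ell}{2\ell}\le\frac k{k-1}\sum_{\ell\ge2}\frac{\alpha^\ell}{2\ell}=\frac k{k-1}\cdot\frac12\Big[\ln(1+v)-\frac v{1+v}\Big].\tag{7}$$
Thus $p(Q)\le\exp\big[-N\frac k{k-1}\frac{v-\ln(1+v)}2\big]$, and (6) follows. ∎

### B. The number of replicas

The bound (6) is most useful when $v$ is close to $s$. For large $v$ it is useless, and we do not know in advance how large the overlaps of a rare sample are. We therefore adapt $k$ to the overlaps. Define the sets of overlap matrices
$$\mathcal W_2=\{2\rho\ge s\},\qquad \mathcal W_k=\{k\rho\ge s>(k-1)\rho\}\quad(k\ge3).$$

**Lemma 4.** *(a) If $n\ge2$ configurations satisfy $n\rho\ge s$, then some $k$ of them, with $2\le k\le n$, have their overlap matrix in $\mathcal W_k$.*

*(b) If $\beta\le1/T$ and $Q\in\mathcal W_k$, then $EZ_k[Q]\le Z_0^ke^{-NI(T)}$.*

*Proof.* (a) Among the subsets $B$ with $|B|\ge2$ and $|B|\rho_B\ge s$, choose one of minimal size $k$. If $k=2$ we are done. Otherwise, $\rho_B^2$ is the average of $\rho_{B'}^2$ over the subsets $B'\subset B$ of size $k-1$. One of these has $\rho_{B'}\ge\rho_B$, and minimality gives $(k-1)\rho_B\le(k-1)\rho_{B'}<s$.

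(b) For $k=2$, by (2),
$$\frac{(1-\beta^2)\rho^2}2\ge\frac{s^3}{8(1+s)}\ge\frac32I(T).\tag{8}$$
For $k\ge3$ we have $v=\xi s$ with $\frac{k-1}k\le\xi<1$. By (3),
$$G_\beta(v)\ge\xi I(T)+\xi(1-\xi)(2\xi-1)I(T)+\frac{(T^{-2}-\beta^2)v^2}4\ge\frac{k-1}kI(T).\tag{9}$$
Now apply Lemma 3. ∎

The factor $k/(k-1)$ in (6) thus pays for the fact that $k$ must be an integer. This lets one estimate cover both small and macroscopic overlaps.

### C. The probability of a large susceptibility

Fix $\beta\le1/T$ and take $n=\lceil2s\sqrt{N/K}\rceil$ replicas, so that $2\le n\le C\varepsilon_2^{-1/2}$. Suppose that $\chi^J(1/\beta)\ge K/2$. Since $\langle\rho^2\rangle=\chi^J/N$ and $\rho\le1$, the event $\rho^2\ge\chi^J/(2N)$ has Gibbs probability at least $\chi^J/(2N)\ge1/(2N)$. On this event $n\rho\ge s$. Lemma 4(a) gives
$$\sum_{k=2}^n\binom nk\sum_{Q\in\mathcal W_k}\frac{Z_k[Q]}{Z^k}\ge\frac1{2N}.$$
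By Markov's inequality, for any $\Delta>0$ and any event $\mathcal B$,
$$P\big(\chi^J\ge K/2,\ Z\ge Z_0e^{-\Delta},\ \mathcal B\big)\le2^{n+1}N(N+1)^{n^2/2}e^{n\Delta}\max_{k\le n,\ Q\in\mathcal W_k}\frac{E\big(Z_k[Q]\mathbf 1_{\mathcal B}\big)}{Z_0^k}.\tag{10}$$

Choose $\nu=(Nt^3/\ln N)^{1/2}$, which lies in $[1,\sqrt N]$, and $\Delta=C_1\nu\ln N$. Since $1-\beta^2\ge c/N$, Lemma 2 gives, for a large enough constant $C_1$,
$$P(Z<Z_0e^{-\Delta})\le e^{-\nu\Delta+C\nu^2\ln N}\le e^{-2NI(T)}.\tag{11}$$
With these choices,
$$n^2\ln N\le C\varepsilon_1Nt^3,\qquad n\Delta\le C\varepsilon_1^{1/2}Nt^3.$$
The prefactor in (10) is therefore at most $\exp(C\varepsilon_1^{1/2}Nt^3)$. Taking for $\mathcal B$ the sure event and using Lemma 4(b), we obtain
$$P\big(\chi^J(1/\beta)\ge K/2\big)\le e^{-NI(T)(1-C\varepsilon_1^{1/2})}\qquad(\beta\le1/T).$$

It remains to treat all these temperatures at once. Outside an event of probability at most $2^{N+1}e^{-N^3}$, we have $\max_\sigma|H(\sigma)|\le N^2$. A change of $\beta$ by at most $N^{-3}$ then changes $\chi^J$ by a factor at most $e^{4/N}\le2$. Hence $T_c^J\ge T$ implies $\chi^J\ge K/2$ at one of the at most $N^3+1$ points of $N^{-3}\mathbb Z\cap[0,1/T]$. Since $\ln N\le\varepsilon_1Nt^3$, a union bound proves the upper bound of Theorem 1.

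## IV. The lower bound

### A. A rank-one tilt of the couplings

In this section $\beta=1/T$. Let $\varepsilon>0$ be smaller than a suitable constant and such that
$$\varepsilon^2Nt^3\ge\ln N.\tag{12}$$
Put $\theta=T(1+\varepsilon t)$. Since $I'(y)=(y^2-1)^2/(2y^3)$, we have $I(\theta)\le(1+C\varepsilon)I(T)$.

Let $\pi$ be the standard Gaussian law on $\mathbb R^N$ conditioned on the compact set
$$\mathcal S=\Big\{\phi:\ |\phi|^2\ge N,\ \sum_i\phi_i^4\le4N\Big\}.$$
This set has Gaussian probability at least $1/3$ for large $N$. For $\phi\in\mathcal S$ set $u_{ij}=\theta\phi_i\phi_j/\sqrt N$. Then
$$|\phi|^2\le2N,\qquad|u_{ij}|\le2\theta,\qquad\sum_{i<j}u_{ij}^2\le CN,\qquad\sum_{i<j}u_{ij}^4\le C.\tag{13}$$
The function $\Lambda(u)=\ln Ee^{uJ}$ is smooth and even, with $\Lambda''(0)=1$. On bounded intervals it therefore satisfies
$$|\Lambda(u)-u^2/2|\le Cu^4,\qquad|\Lambda''(u)-1|\le Cu^2.\tag{14}$$

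Let $P_\phi$ be the law of the couplings with density $L_\phi=\exp\sum_{i<j}[u_{ij}J_{ij}-\Lambda(u_{ij})]$ with respect to $P$, and let $L=\int L_\phi\,\pi(d\phi)$.

**Lemma 5.** $EL^{1+\varepsilon}\le CN\exp[\varepsilon(1+C\varepsilon)NI(\theta)]$.

*Proof.* By (13) and (14), replacing $\Lambda(u)$ by $u^2/2$ changes $L$ by a bounded factor. By Lemma 1 and (4), replacing the couplings one at a time by Gaussians $g_{ij}$ then increases the moment. Adding independent diagonal Gaussians increases it again, by the conditional Jensen inequality.

Write $[e^X]=e^{X-EX^2/2}$ for a centred Gaussian $X$. We have shown that $EL^{1+\varepsilon}\le CE\hat L^{1+\varepsilon}$, where
$$\hat L=\int[e^{X(\phi)}]\,\pi(d\phi),\qquad X(\phi)=\sum_{i<j}u_{ij}g_{ij}+\frac\theta{\sqrt{2N}}\sum_i\phi_i^2g_{ii}.$$
The covariance of $X$ is $N\theta^2R^2/2$, with $R=\phi\cdot\phi'/N\in[-2,2]$. Using one factor $\hat L$ to shift the Gaussians,
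$$E\hat L^{1+\varepsilon}=\int\pi(d\phi')\,E\Big(\int[e^{X(\phi)}]\,e^{N\theta^2R^2/2}\,\pi(d\phi)\Big)^\varepsilon.$$
As $R^2=2mR-m^2+(R-m)^2$, we have
$$e^{N\theta^2R^2/2}\le C\sum_me^{\theta^2m\,\phi\cdot\phi'-N\theta^2m^2/2},$$
where $m$ runs over the $4N+1$ points of $N^{-1}\mathbb Z\cap[-2,2]$. The power $\varepsilon$ is subadditive, so we may treat each $m$ separately. Put $r=\theta^2|m|$.

We use Kahane's inequality [20]. It states that if two continuous centred Gaussian fields on a compact set satisfy $\mathrm{Cov}\,X_1\ge\mathrm{Cov}\,X_2$ pointwise, then
$$E\Big(\int[e^{X_1}]\,d\mu\Big)^\varepsilon\le E\Big(\int[e^{X_2}]\,d\mu\Big)^\varepsilon$$
for every finite measure $\mu$ and $0<\varepsilon<1$. Take
$$X_1=X+\theta|m|\sqrt{N/2}\,g,\qquad X_2=\sqrt r\,z\cdot\phi,$$
with $g$ and $z\in\mathbb R^N$ independent standard Gaussians. The covariances are ordered because $R^2+m^2\ge2|m|R$. The variable $g$ contributes a factor $\exp[-\varepsilon(1-\varepsilon)Nr^2/(4\theta^2)]$ to the left hand side.

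On the right hand side we bound both copies of $\pi$ by three times the Gaussian law. The integrals then factorise over the sites. With $y=z_i\pm\sqrt r\,\phi_i'$, which has variance $1+r$, each site contributes
$$E\Big[(1+r)^{-1/2}e^{ry^2/(2(1+r))}\Big]^\varepsilon=(1+r)^{-\varepsilon/2}(1-\varepsilon r)^{-1/2}.$$
The term $m$ is therefore at most $Ce^{N\Psi(r)}$, where
$$\begin{aligned}\Psi(r)&=-\frac{\varepsilon(1+\varepsilon)r^2}{4\theta^2}-\frac\varepsilon2\ln(1+r)-\frac12\ln(1-\varepsilon r)\\&=\frac{\varepsilon(1+\varepsilon)}2\int_0^rw\Big[\frac1{(1+w)(1-\varepsilon w)}-\frac1{\theta^2}\Big]dw .\end{aligned}$$
Let $\eta=\varepsilon(1+2\theta^2)$, which is at most $1/2$ for small $\varepsilon$. For $w\le2\theta^2$ we have $(1+w)(1-\varepsilon w)\ge1+(1-\eta)w$. Hence
$$\Psi(r)\le\frac{\varepsilon(1+\varepsilon)}{(1-\eta)^2}\,G_{1/\theta}\big((1-\eta)r\big)\le\varepsilon(1+C\varepsilon)I(\theta).\qquad∎$$

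### B. The free energy of the tilted samples

**Lemma 6.** *There is a constant $c_1>0$ such that the event $\mathcal E=\{Z\ge Z_0e^{c_1\varepsilon^2Nt^3}\}$ satisfies $P_\phi(\mathcal E)\ge e^{-C\varepsilon^2Nt^3}$ for every $\phi\in\mathcal S$.*

*Proof.* Put $\omega=\beta/\sqrt N$ and $Y(\sigma)=e^{-\beta H(\sigma)}/E_\phi e^{-\beta H(\sigma)}$. By (13) and (14),
$$\ln E_\phi e^{-\beta H(\sigma)}=\sum_{i<j}\big[\Lambda(u_{ij}+\omega\sigma_i\sigma_j)-\Lambda(u_{ij})\big]=\frac{N\beta^2}4+\frac{\beta\theta(\sigma\cdot\phi)^2}{2N}+O(1).$$
Similarly, $\ln E_\phi Y(\sigma^1)Y(\sigma^2)$ is a sum of second differences of $\Lambda$, and
$$\ln E_\phi Y(\sigma^1)Y(\sigma^2)=\sum_{i<j}\omega^2\sigma^1_i\sigma^1_j\sigma^2_i\sigma^2_j\big[1+O(u_{ij}^2+\omega^2)\big]=\frac{\beta^2Nq_{12}^2}2+O(1).\tag{15}$$

For any $h$ we have $\beta\theta(\sigma\cdot\phi)^2/(2N)\ge h\,\sigma\cdot\phi-Nh^2/(2\beta\theta)$. Therefore
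$$Z\ge cZ_0\,e^{-Nh^2/(2\beta\theta)}\prod_i\cosh(h\phi_i)\;\bar Y,$$
where $\bar Y$ is the average of $Y$ over independent spins with means $\tanh(h\phi_i)$.

From $\ln\cosh y\ge y^2/2-y^4/12$ and the definition of $\mathcal S$, the product is at least $e^{N(h^2/2-h^4/3)}$. Take $h^2=\gamma\varepsilon t^2$, with $\gamma$ a small constant. As $\beta\theta=1+\varepsilon t$,
$$Z\ge cZ_0\,\bar Y\exp\Big\{\varepsilon^2Nt^3\Big[\frac\gamma{2(1+\varepsilon t)}-\frac{\gamma^2t}3\Big]\Big\}\ge cZ_0\,\bar Y\,e^{2c_1\varepsilon^2Nt^3}.$$
By (12), $\bar Y\ge1/2$ then implies $\mathcal E$ for large $N$.

Now $E_\phi\bar Y=1$. Two independent copies of the biased spins have mean overlap $\bar q=N^{-1}\sum_i\tanh^2(h\phi_i)\le2h^2$. By (15), (5) and $1-\beta^2\ge ct$,
$$E_\phi\bar Y^2\le Ct^{-1/2}e^{CNh^4/t}\le e^{C\varepsilon^2Nt^3},$$
where we used (12) again. The Paley-Zygmund inequality $P_\phi(\bar Y\ge1/2)\ge1/(4E_\phi\bar Y^2)$ ends the proof. ∎

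Hölder's inequality gives
$$\int P_\phi(\mathcal E)\,\pi(d\phi)=E(L\mathbf 1_{\mathcal E})\le(EL^{1+\varepsilon})^{1/(1+\varepsilon)}P(\mathcal E)^{\varepsilon/(1+\varepsilon)}.$$
Combining this with Lemmas 5 and 6 and with (12), we find
$$P(\mathcal E)\ge e^{-NI(T)(1+C\varepsilon)}.\tag{16}$$

### C. From the free energy to the susceptibility

We finally show that most samples in $\mathcal E$ have a large susceptibility. Take $n=\lfloor s\sqrt{N/(2K)}\rfloor$ replicas, so that $n\ge2$ and $n\asymp\varepsilon_2^{-1/2}$.

If $\chi^J(T)<K$, the event $\rho^2\le2K/N$ has Gibbs probability at least $1/2$. On this event $(n-1)\rho\le s$, so $G_\beta((n-1)\rho)\ge0$. Lemma 3 gives
$$E\big(Z^n\mathbf 1\{\chi^J(T)<K\}\big)\le2(N+1)^{n^2/2}Z_0^n .$$
By Markov's inequality,
$$P\big(\mathcal E,\ \chi^J(T)<K\big)\le\exp\big[(C\varepsilon_1-c\,\varepsilon^2\varepsilon_2^{-1/2})Nt^3\big].$$

Choose $\varepsilon=C_2\varepsilon_2^{1/4}$, with $C_2\ge1$ so large that this bound is at most half of the right hand side of (16). Then take $c_0$ so small that $\varepsilon$ is admissible. Condition (12) holds because $\varepsilon^2\ge\varepsilon_1\varepsilon_2$. Thus $P(\chi^J(T)\ge K)\ge P(\mathcal E)/2$, and the proof of Theorem 1 is complete.

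## V. Rare samples and the paramagnetic TAP solution

The Hessian of the TAP free energy [21] at zero magnetisation is $(1+\beta^2)\mathrm{Id}-\beta M$. Its smallest eigenvalue vanishes when $\lambda_{\max}=T+1/T$.

The largest eigenvalue of the Gaussian Orthogonal Ensemble (GOE) exceeds $\lambda>2$ with exponential rate $\frac12\int_2^\lambda\sqrt{y^2-4}\,dy$ [22]. The substitution $\lambda=T+1/T$ turns this rate into $I(T)$. Theorem 2 says that the equality of the rates reflects a common mechanism: a sample that orders at $T>1$ has a paramagnetic solution that becomes unstable at $T$.

*Proof of Theorem 2.* Fix $\eta>0$. By part (a) of the Corollary, it suffices to show that both
$$\{\lambda_{\max}\ge T+1/T+\eta\}\qquad\text{and}\qquad\{T_c^J\ge T\}\cap\mathcal B,\quad\mathcal B=\{\lambda_{\max}\le T+1/T-\eta\},$$
have an exponential rate strictly larger than $I(T)$.

For the first event, complete $M$ to a GOE matrix by adding an independent diagonal. Given $M$, this does not lower the largest eigenvalue with probability at least $1/2$, so the claim follows from [22].

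For the second event we use (10), (11) and the temperature grid of Section III C. All the prefactors are $e^{o(N)}$. It is therefore enough to exclude a sequence $N\to\infty$, with $\beta\le1/T$, $k\le n$ and $Q\in\mathcal W_k$, along which
$$E\big(Z_k[Q]\mathbf 1_{\mathcal B}\big)\ge Z_0^ke^{-NI(T)-o(N)}.\tag{17}$$
Along such a sequence, the estimates behind Lemma 4(b) must be asymptotically sharp. By (8), $k\ge3$ eventually. By (9), $\xi\to1$ and $\beta\to1/T$, and then $k\to\infty$. In particular $v\to s$ and $\mathrm{Tr}A^2=\alpha^2+o(1)$.

Both inequalities in (7) must also be asymptotically sharp. The term $\ell=3$ of the second one gives $\mathrm{Tr}\bar A^3=\alpha^3+o(1)$. For the first one, note that the third moment of $\tau\cdot A\tau/2$ is $\mathrm{Tr}A^3$, while that of its Gaussian majorant is $\mathrm{Tr}\bar A^3$. Hence
$$D\le\det(\mathrm{Id}-\bar A)^{-1/2}-\tfrac16(\mathrm{Tr}\bar A^3-\mathrm{Tr}A^3).$$
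The first term on the right stays bounded, so $\mathrm{Tr}A^3=\alpha^3+o(1)$. The largest eigenvalue of $A$ is at least $\mathrm{Tr}A^3/\mathrm{Tr}A^2=\alpha+o(1)$. That of $Q=\mathrm{Id}+(1+v)A$ is thus at least $T^2-o(1)$.

Now fix configurations with overlap matrix $Q$. Tilting the Gaussian couplings by $e^{-\beta\sum_aH(\sigma^a)}$ shifts $M$ by
$$\frac\beta N\sum_a\sigma^a(\sigma^a)^{\mathsf T}-\frac{\beta k}N\mathrm{Id}.$$
The first matrix is positive semidefinite and has the same non-zero eigenvalues as $\beta Q$. Also $k/N\to0$. So the shift dominates $T\,ee^{\mathsf T}-o(1)\mathrm{Id}$ for some deterministic unit vector $e$.

For $T>1$, the largest eigenvalue of a GOE matrix plus $T\,ee^{\mathsf T}$ converges in probability to $T+1/T$ [23]. Removing the GOE diagonal changes it by $o(1)$. Moreover, $\lambda_{\max}$ is a $\sqrt{2/N}$-Lipschitz function of the couplings. By Gaussian concentration, the tilted probability of $\mathcal B$ is at most $e^{-c\eta^2N}$, uniformly in the configurations. With Lemma 4(b) this gives
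$$E\big(Z_k[Q]\mathbf 1_{\mathcal B}\big)\le Z_0^ke^{-N(I(T)+c\eta^2)},$$
which contradicts (17). ∎

This picture also accounts for the cubic exponent. Close to the transition $T+1/T-2\simeq(T-1)^2$, so a shift $xN^{-1/3}$ of the temperature corresponds to a shift $x^2N^{-2/3}$ of the eigenvalue. The Tracy-Widom tail $\exp(-\frac23y^{3/2})$, evaluated at $y=x^2$, is the tail in part (b) of the Corollary. In this regime the random matrix law of [3] describes the square of the temperature shift, whose own scale is the $N^{-1/3}$ found in [2].

## VI. Conclusions

We have obtained the high-temperature tail of the pseudo-critical temperature of the SK model, with matching upper and lower bounds and explicit finite-size errors. The rate is $NI(T)$ for binary and Gaussian couplings alike, and it reduces to $\frac23N(T-1)^3$ near the transition. At fixed $T$ it is the same for all thresholds between $\ln N$ and $N$. For Gaussian couplings, the tail consists of samples whose paramagnetic TAP solution loses its stability at the same temperature.

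For the threshold of [2] our estimates require $N^{1/3}(T-1)\gg\ln N$, so they do not determine the shape of the central part of the distribution. We have not treated the low-temperature tail, the definitions of $T_c^J$ based on Binder ratios, or the Edwards-Anderson model.
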